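\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\negl}{\mathsf{negl}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hv}{\hat v}
\newcommand{\hw}{\hat w}

\title{Optimal Online Discrepancy for Stochastic Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vectors $v_1,\dots,v_T$ are drawn independently from a known distribution on the Euclidean unit ball of $\R^n$, and each must receive a sign as soon as it is drawn. We show that a deterministic algorithm can, with high probability, keep every signed prefix sum within $O(\sqrt{\log T/\log\log T})$ in the $\ell_\infty$-norm. This holds for every distribution and every dimension, and it matches a known lower bound for all $n\ge2$. The same optimal bound holds for the norm of any symmetric convex body of Gaussian measure at least $1/2$.

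Bansal, Jiang, Meka, Singla and Sinha proved the bounds $O(\log^4(nT))$ and $O(\log^5(nT))$ for these two problems, the second under a tail assumption. The best bound known before this work was $O(\sqrt{\log T})$, due to Kulkarni, Reis and Rothvoss, and it is optimal against oblivious adversaries. Stochastic arrivals are therefore strictly easier than oblivious ones.

The algorithm is greedy for a convex potential. The analysis averages this potential against a measure with lighter tails than the standard Gaussian, and pays for the loss caused by one input vector with the gains offered by others.
\end{abstract}

\section{Introduction}

In online vector balancing, introduced by Spencer \cite{Spe77}, vectors $v_1,\dots,v_T\in\R^n$ of Euclidean norm at most one are revealed one at a time. A sign $\chi_t\in\{\pm1\}$ must be fixed for $v_t$ before $v_{t+1}$ is seen. The aim is to keep all the \emph{discrepancy vectors} $d_t=\chi_1v_1+\dots+\chi_tv_t$ small in a given norm. In the \emph{Koml\'os setting} the norm is $\ell_\infty$. In the \emph{Banaszczyk setting} it is the norm $\|\cdot\|_K$ of a symmetric convex body $K$ with Gaussian measure $\gamma_n(K)\ge1/2$.

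\paragraph{Offline setting.}
When all vectors are known in advance, Banaszczyk \cite{Ban98} showed that $\|d_T\|_K=O(1)$ is attainable. Guo, Fang and Lu \cite{GFL26} recently proved the Koml\'os conjecture, that $\|d_T\|_\infty=O(1)$ is attainable.

\paragraph{Online setting.}
An adaptive adversary can force $\|d_T\|_2\ge\sqrt T$, so weaker adversaries are studied. In the \emph{stochastic} model the $v_t$ are i.i.d.\ from an arbitrary distribution $p$ that the algorithm knows. After the work of \cite{BS20,BJSS20}, Bansal, Jiang, Meka, Singla and Sinha \cite{BJMSS21} obtained $O(\log^4(nT))$ in the Koml\'os setting. They also obtained $O(\log^5(nT))$ in the Banaszczyk setting when $p$ has sub-exponential tails.

Later improvements for general $p$ came from the harder \emph{oblivious} model, in which an arbitrary sequence is fixed in advance. Alweiss, Liu and Sawhney \cite{ALS21} obtained $O(\log(nT))$ in the Koml\'os setting. Kulkarni, Reis and Rothvoss \cite{KRR24} obtained $O(\sqrt{\log T})$ in both settings and proved this optimal for oblivious inputs. Aden-Ali \cite{AA26} achieved their bound in linear time. Better bounds are known for special inputs, such as vectors with small coordinates \cite{AT26}, random edges of regular graphs \cite{BPSS26}, and uniformly random sparse vectors \cite{Wen26}.

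For stochastic inputs the known lower bound is $\Omega(\sqrt{\log T/\log\log T})$ \cite{BJSS20}. To our knowledge, it was open whether independence of the arrivals helps at all for a general distribution.

\subsection{Our Results}

We show that the lower bound is the truth, in every dimension. Below, $T\ge3$ and $C$ is a universal constant.

\begin{theorem}[Online Koml\'os setting]\label{thm:komlos}
For every $n$ and every distribution $p$ on the Euclidean unit ball of $\R^n$, there is a deterministic online algorithm such that, for $v_1,\dots,v_T$ drawn i.i.d.\ from $p$, with probability at least $1-1/T$,
\[\max_{t\le T}\|d_t\|_\infty\le C\sqrt{\frac{\log T}{\log\log T}}.\]
\end{theorem}

\begin{theorem}[Online Banaszczyk setting]\label{thm:ban}
The same statement holds with $\|\cdot\|_K$ in place of $\|\cdot\|_\infty$, for every symmetric convex body $K\subseteq\R^n$ with $\gamma_n(K)\ge1/2$.
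\end{theorem}

Running the algorithms with horizon $T^A$ lowers the failure probability to $T^{-A}$ at the price of a factor $O(\sqrt A)$. Theorem~\ref{thm:komlos} does not follow from Theorem~\ref{thm:ban}, since a cube of Gaussian measure $1/2$ has side $\Theta(\sqrt{\log n})$. Both theorems are tight. We recall the short argument.

\begin{proposition}[\cite{BJSS20}]\label{prop:lower}
If $p$ is uniform on the unit circle of $\R^2$, then every online algorithm has $\max_t\|d_t\|_2=\Omega(\sqrt{\log T/\log\log T})$ with probability $1-o(1)$.
\end{proposition}
\begin{proof}
Let $B=c_0\sqrt{\log T/\log\log T}$. While $\|d_{t-1}\|_2\le B$, we have $|\ip{d_{t-1}}{v_t}|\le1/4$ with conditional probability at least $1/(8B)$. In that case the squared norm grows by at least $1/2$, whichever sign is chosen. So in each block of $k=\lceil2B^2\rceil+1$ steps the norm exceeds $B$ with conditional probability at least $(8B)^{-k}$. This is at least $T^{-1/2}$ for small $c_0$, and there are $\lfloor T/k\rfloor$ blocks.
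\end{proof}

Like the algorithms of \cite{BJMSS21}, ours depend on $p$ and $T$. We make no claim about running time. Whether the optimal bound can be reached efficiently, or without knowing $p$, remains open.

\subsection{High-Level Approach}

\paragraph{Limitations of previous approaches.}
The algorithms of \cite{LSS22,AA26,AT26} use a measure that is preserved by a random step along each input vector separately. Such an argument also applies to oblivious inputs, so it cannot beat $\sqrt{\log T}$ in general. We need a measure that is preserved only on average over $v\sim p$.

\paragraph{Ideas taken from earlier work.}
Our potential is built from Banaszczyk's transform of convex bodies \cite{Ban98}, applied to sublevel sets. It is defined by backward induction, as in the tree argument of \cite{KRR24}; see also \cite{Erc26} for balancing in convex order. Controlling a balancing step by how little a density changes under a shift is central to \cite{AT26,GFL26}. Splitting the covariance of $p$ into spectral scales comes from \cite{BJMSS21}. The log-determinant count in Lemma~\ref{lem:fill} is familiar from online row sampling \cite{CMP16}, and Lemma~\ref{lem:exchange} is a path comparison in the style of \cite{DS93}. What we add is a way to trade between different input vectors, and a measure for which this trade is always possible.

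\section{Proof Overview}

This section is informal. For a convex function $V$, choosing the better of $x\pm v$ gives a \emph{gain} at most points $x$, and a \emph{loss} near the minimum of $V$ on the line through $x$. It suffices to find a light-tailed density $\mu$ under which the average gain outweighs the average loss, for every convex $V$.

Let $L=\log T$ and $\lambda\approx\log L$. To reach the bound $\sqrt{L/\lambda}$, the function $-\log\mu$ must have curvature $\lambda$ in its tails. A vector $v$ pays for its own loss, except near the mode of a line along which $\mu$ is sharply curved. We say that $v$ is \emph{stuck} there.

\paragraph{Exchanges.}
Suppose $v$ is stuck at $x$, but $\mu$ increases steeply along another input vector $w$. Going around the parallelogram $x,\ x+w,\ x+v+w,\ x+v$ bounds the increment of $V$ from $x$ to $x+v$ by three other increments. Two are in direction $w$. The third is in direction $v$, at a place where $\mu$ is far larger. This is affordable if such helpers $w$ are $e^{O(\lambda)}$ times more frequent than stuck vectors.

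\paragraph{Banks.}
To arrange this, we flatten $\mu$ along a weighted list of input vectors, which we call a \emph{bank}. If there are only $m$ sharply curved directions, a bank of total weight $m\,e^{O(\lambda)}$ makes stuck vectors rare compared with their helpers. It enlarges the discrepancy by only a small power of $L$. This proves Theorem~\ref{thm:ban}, where few directions need sharp curvature.

\paragraph{Koml\'os setting.}
Here all $n$ coordinates need sharp curvature in their tails, but few of them are in their tails in any one neighborhood. We use a mixture in which a sparse random set of coordinates is \emph{active}, and only active coordinates carry banks. A coordinate shared by a huge number of banks could still be overloaded. To prevent this, we remove from each bank vector its components in directions of much larger variance. The resulting error is of second order in $V$, and the frequent vectors that create this variance pay for it.

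\section{Preliminaries}

\subsection{Notation and Parameters}

We write $|x|$ for the Euclidean norm, $x_U$ for the restriction of $x$ to a set $U$ of coordinates, and $P_U$ for the corresponding projection. Also $a_\pm=\max\{\pm a,0\}$. We may assume that $T$ exceeds any given constant, by adjusting $C$. Set
\[L=\log T,\qquad\kappa=10^{-4},\qquad\lambda=c\log L,\qquad M=\sqrt{L/\lambda},\qquad N=L^{0.02}.\]
Here $c>0$ is a universal constant, small enough that each of the finitely many quantities $e^{O(\lambda)}$ below is at most $L^{0.001}$. Our target is discrepancy $O(M)$.

A quantity is \emph{negligible}, written $\negl$, if it is at most $T^{-5+o(1)}$ uniformly in all other data. Multiplying it by $e^{o(L)}$ leaves it negligible.

\subsection{Smooth Densities}

A probability density $\mu\propto e^{-\Phi}$ is \emph{smooth} if $\Phi$ is even and strongly convex and $u=\nabla\Phi$ is $\lambda$-Lipschitz. In that case
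\begin{equation}\label{eq:shift}
\mu(x+y)\ge\mu(x)\exp\big(-\ip{u(x)}{y}-\lambda|y|^2/2\big).
\end{equation}
Integrating over $x$ and replacing $y$ by $-y$ shows that $u$ is subgaussian:
\begin{equation}\label{eq:subg}
\int e^{\ip{u}{y}}\,d\mu\le e^{\lambda|y|^2/2}\qquad\text{for all }y\in\R^n.
\end{equation}

\subsection{Standard Tools}

\begin{description}
\item[Matrix Chernoff bound \cite{Tro12}.] Let $X_i$ be independent $n\times n$ matrices with $0\preceq X_i\preceq RI$ and $\sum_i\E X_i\preceq RI$. Then $\Pr[\|\sum_iX_i\|\ge sR]\le6ne^{-s}$.
\item[Concentration \cite{Led01}.] If $\Phi$ is $\alpha$-strongly convex and $f$ is $\beta$-Lipschitz, then $\Pr[|f-\E f|\ge s]\le2e^{-\alpha s^2/2\beta^2}$ under $\mu\propto e^{-\Phi}$.
\item[Convex geometry \cite{Ver18}, {\cite[\S3]{BJMSS21}}.] Let $\mathsf w(\cdot)$ denote Gaussian width. If $K$ is symmetric and $\gamma_n(K)\ge1/2$, then its polar $K^\circ$ lies in the ball of radius $2$ and $\mathsf w(K^\circ)=O(1)$. By Sudakov's inequality, $K^\circ$ has an $\varepsilon$-net of size $e^{O(1/\varepsilon^2)}$. For a matrix $A$ we have $\mathsf w(A\mathcal T)\le\|A\|\mathsf w(\mathcal T)$.
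\item[Talagrand's comparison {\cite[\S8.6]{Ver18}}.] Suppose $\E e^{\ip{Y}{y}}\le e^{|y|^2/2}$ for all $y$, and $\mathcal T$ is bounded. Then $\sup_{y\in\mathcal T}|\ip{Y}{y}|=O(\mathsf w(\mathcal T)+s\sup_{y\in\mathcal T}|y|)$ with probability at least $1-2e^{-s^2}$.
\end{description}

\section{Potential Function and Algorithm}

Assume that $p$ has finite support; both theorems will be reduced to this case. For convex $V:\R^n\to\R$, define
\[(V*v)(x)=\min_{|s|\le2}\ \max\Big\{V\big(x+\tfrac{s-1}3v\big),\ V\big(x+\tfrac{s+1}3v\big)\Big\}.\]
The maximum is jointly convex in $(x,s)$, so $V*v$ is convex. The operation also preserves evenness and Lipschitz constants.

Given a norm $\|\cdot\|_*\le2|\cdot|$ and a target $B$, put
\[F(x)=(\|x\|_*-B)_+,\qquad V_T=F,\qquad V_{t-1}=F+\E_{v\sim p}[V_t*v].\]
\emph{At time $t$, the algorithm picks a sign $\chi_t$ that minimizes $V_t(d_t/3)$.}

To analyze it, define the \emph{loss} and the \emph{gain} of $v$ at $x$ by
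\[\ell_v(x)=\Big(\min_\pm V(x\pm v)-V(x)\Big)_+,\qquad g_v(x)=\Big(\min_\pm V(x\pm v)-V(x)\Big)_-.\]

\begin{lemma}[Bounded drift implies low discrepancy]\label{lem:criterion}
Suppose that an even probability measure $\bar\mu$ satisfies
\begin{itemize}
\item[(i)] $\int(\|x\|_*-B)_+\,d\bar\mu\le\negl$, and
\item[(ii)] $\E_{v\sim p}\int(2\ell_v-g_v)\,d\bar\mu\le\negl$ for every convex $1$-Lipschitz $V$ with a bounded continuous Hessian.
\end{itemize}
Then $\max_t\|d_t\|_*\le3B+3$ with probability at least $1-T^{-2}$.
\end{lemma}
\begin{proof}
We first check that
\begin{equation}\label{eq:sandwich}
\min_\pm V(x\pm v/3)\ \le\ (V*v)(x)\ \le\ V(x)+\tfrac13\big(2\ell_v(x)-g_v(x)\big).
\end{equation}
For $|s|\le2$ the interval $[s-1,s+1]$ contains $1$ or $-1$, which gives the left inequality. For the right one, say $\delta=V(x+v)-V(x)\le V(x-v)-V(x)$. If $\delta\ge0$, then $s=1$ gives the bound $V(x)+2\delta/3$. If $\delta<0$, then $s=2$ gives $V(x)+\delta/3$.

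The left inequality gives $\E V_t(d_t/3)\le\E[V_{t-1}(d_{t-1}/3)-F(d_{t-1}/3)]$. Hence $\E\sum_tF(d_t/3)\le V_0(0)$. Since $V_0$ is even and convex, $V_0(0)\le\int V_0\,d\bar\mu$.

By mollification, (ii) holds for all convex $1$-Lipschitz functions. Each $V_t$ is $O(T)$-Lipschitz, so (i), (ii) and \eqref{eq:sandwich} give $\int V_{t-1}\,d\bar\mu\le\int V_t\,d\bar\mu+T\cdot\negl$. Thus $\E\sum_tF(d_t/3)\le T^{-3+o(1)}$, and Markov's inequality finishes the proof.
\end{proof}

\section{Drift Analysis}

In this section we fix a function $V$ as in (ii) and a smooth density $\mu$. Write
\[D_v(x)=V(x+v)-V(x),\qquad G(v)=\int g_v\,d\mu,\qquad H(y)=\int y^\top\nabla^2V\,y\,d\mu.\]
Note that $G(-v)=G(v)$ and that $H$ is a positive semidefinite quadratic form. Convexity gives $D_v(x-v)\le D_v(x)$, and therefore
\begin{equation}\label{eq:lg}
\ell_v(x)=\min\{D_v(x)_+,\ D_v(x-v)_-\},\qquad g_v(x)=D_v(x-v)_++D_v(x)_-.
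\end{equation}

\subsection{Charging Losses to Gains}

We begin with crude bounds, which will be used only where there is a lot of room.

\begin{lemma}\label{lem:crude}
Let $|v|\le1$ and $|y|,|z|\le2$.
\begin{itemize}
\item[(a)] Both $\int|D_v|\,d\mu$ and $H(v)$ are at most $e^{L^{0.6}}G(v)+\negl$.
\item[(b)] $\displaystyle\int|D_v(x+z+y)-D_v(x+z)|\,d\mu(x)\le\err(v,y):=L^{-3}G(v)+e^{L^{0.8}}H(y)+\negl$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{eq:subg}, the inner products of $u(x)$ with $v,y,z$ are at most $L^{0.55}$ in absolute value outside a set of measure $\exp(-\Omega(L^{1.1}/\lambda))$. This set contributes negligibly to the integral of a bounded function, or of $|\ip uv|$. For all other $x$, \eqref{eq:shift} gives
\begin{equation}\label{eq:ratio}
\mu(x)\le e^{4L^{0.55}}\mu(x+z+sv+ty)\qquad\text{for }|s|,|t|\le1.
\end{equation}

(a) By \eqref{eq:lg}, $|D_v(x)|\le g_v(x)+g_v(x+v)$. Integration by parts gives $H(v)=\int\ip{\nabla V}{v}\ip uv\,d\mu$. Convexity gives $|\ip{\nabla V(x)}v|\le|D_v(x)|+|D_v(x-v)|$. Now apply \eqref{eq:ratio} with $y=z=0$.

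(b) The difference equals $\int_0^1\!\int_0^1v^\top\nabla^2V(x+z+sv+ty)\,y\,ds\,dt$. Since $\nabla^2V\succeq0$, \eqref{eq:ratio} bounds the integral in (b) by $e^{4L^{0.55}}\big(e^{-L^{0.7}}H(v)+e^{L^{0.7}}H(y)\big)+\negl$. Then use (a).
\end{proof}

We allow each $v$ to have a \emph{proxy} $\hv$ with $|\hv|\le1$, and we take $-\hv$ as the proxy of $-v$. The density $\mu$ will only be examined along proxies. Put
\[\err(v)=\err(v,v-\hv),\qquad\cE(v)=\int|D_v(x)|\min\{\mu(x),\mu(x+\hv)\}\,dx.\]
Call a point $x$ \emph{stuck} for $\hv$ if
\[|\ip{u(x)}{\hv}|\le2\lambda\qquad\text{and}\qquad\ip{u(x+\hv)-u(x)}{\hv}>1/400.\]

\begin{lemma}[Only stuck points matter]\label{lem:line}
We have $\cE(v)\le G(v)+\err(v)$, and
\[\int(2\ell_v-g_v)\,d\mu\le-\tfrac12G(v)+2e^{2\lambda}\int_{\rm stuck}|D_v|\,d\mu+3\,\err(v).\]
\end{lemma}
\begin{proof}
Write $\mu_0=\mu(x)$ and $\mu_1=\mu(x+\hv)$, and use the same subscripts for other functions of $x$. By Lemma~\ref{lem:crude}(b), replacing $D_v(x-v)$ by $D_v(x-\hv)$ changes the integrals below by at most $\err(v)$. So \eqref{eq:lg} gives
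\[G(v)\ge\int\big[(D_v)_+\mu_1+(D_v)_-\mu_0\big]dx-\err(v)\ge\cE(v)-\err(v).\]

Next, \eqref{eq:lg} and $D_v(x-v)\le D_v(x)$ show that $\ell_v(x)$ is at most each of $D_v(x)_+-D_v(x-v)_+$ and $D_v(x-v)_--D_v(x)_-$. Let
\[\sigma(x)=-\ip{u(x)}{\hv},\qquad\phi(x)=\min\{1,(\tfrac12+10\sigma(x))_+\}.\]
Average the two bounds with weights $\phi$ and $1-\phi$, integrate, and change variables. This gives
\[\int\ell_v\,d\mu\le\int\big[c_+(D_v)_++c_-(D_v)_-\big]dx+\err(v),\]
where $c_+=\phi_0\mu_0-\phi_1\mu_1$ and $c_-=(1-\phi_1)\mu_1-(1-\phi_0)\mu_0$.

Since $\mu$ is smooth, $\sigma_0-\lambda\le\sigma_1\le\log(\mu_1/\mu_0)\le\sigma_0$. If $\sigma_1\ge1/20$ or $\sigma_0\le-1/20$, then $c_\pm\le0$. Otherwise $|\sigma_0|\le2\lambda$, and there are two cases.
\begin{itemize}
\item If $x$ is stuck, then $c_\pm\le\max\{\mu_0,\mu_1\}\le e^{2\lambda}\mu_0$.
\item If not, then $\sigma_0-\sigma_1\le1/400$. So $|\log(\mu_1/\mu_0)|\le0.1$ and $|\phi_0-\phi_1|\le1/40$, which gives $c_\pm\le0.15\min\{\mu_0,\mu_1\}$.
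\end{itemize}
Hence $\int\ell_v\,d\mu\le0.15\,\cE(v)+e^{2\lambda}\int_{\rm stuck}|D_v|\,d\mu+\err(v)$, and the lemma follows.
\end{proof}

\subsection{Banks}

A \emph{bank} $\nu$ is a finite list of vectors of norm at most one with positive weights, viewed as a measure. Repetitions are allowed, and banks are added by concatenation. Let $\Psi$ be an even $C^1$ function with Lipschitz gradient and $\frac\kappa2I\preceq\nabla^2\Psi\preceq\lambda I$ almost everywhere. Define
\begin{equation}\label{eq:phi}
\Phi(x)=\min_{a:\ |a(w)|\le N}\Big\{\Psi\Big(x-\int a(w)\,w\,d\nu\Big)+\frac12\int a^2\,d\nu\Big\}.
\end{equation}
Let $a_x$ be the unique minimizer, and let $z(x)=x-\int a_x(w)w\,d\nu$. The function $\Phi$ is an infimal convolution of $\Psi$ with a convex function, so the following facts are standard.
\begin{itemize}
\item $\Phi$ is even, and $u(x)=\nabla\Phi(x)=\nabla\Psi(z(x))$ is $\lambda$-Lipschitz.
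\item $a_x(w)$ is $\ip{u(x)}w$ clipped to $[-N,N]$.
\item $\Phi$ is strongly convex with parameter $\frac\kappa2\big(1+\|\int ww^\top d\nu\|\big)^{-1}$.
\end{itemize}
For the last fact, note that the objective is $\frac\kappa2$-strongly convex in $(z,a)\in\R^n\times L^2(\nu)$, and that $(z,a)\mapsto x$ has squared norm at most $1+\|\int ww^\top d\nu\|$. In particular $\mu\propto e^{-\Phi}$ is smooth.

We build banks from classes. A \emph{class} consists of a finite measure $q$ with finite support in the unit ball, a proxy $\hv$ for each $v$ in the support, an orthogonal projection $P$ of rank at most $L^{0.01}$, and a \emph{cap} $\tau^*\in(0,\infty]$. For a measure $\xi$ on the support of $q$, put
\[Q=\kappa I+(\lambda-\kappa)P,\qquad C_\xi=\int\hw\hw^\top d\xi(w),\qquad\lev_\xi(v)=\hv^\top(Q^{-1}+C_\xi)^{-1}\hv.\]

\begin{lemma}[Water filling]\label{lem:fill}
There is a function $0\le\tau\le\tau^*$ with $\int\tau\,dq\le L^{0.011}$ such that every $v$ with $\tau(v)<\tau^*$ satisfies $\lev_{\xi_v}(v)\le2\kappa$, where $\xi_v=\min\{\tau(v),\tau(\cdot)\}\,q$.
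\end{lemma}
\begin{proof}
Start from $\tau=0$ and raise all values at unit speed. Freeze $\tau(v)$ as soon as $\lev_{\tau q}(v)\le2\kappa$ or $\tau(v)=\tau^*$. The measure $\tau q$ at the moment when $v$ freezes is $\xi_v$. Consider
\[f=\log\det(Q^{-1}+C_{\tau q})-\log\det(\kappa^{-1}I+C_{\tau q}).\]
It starts at $-\mathrm{rank}(P)\log(\lambda/\kappa)$ and never exceeds $0$. Its derivative is the $q$-integral, over unfrozen $v$, of $\lev_{\tau q}(v)-\hv^\top(\kappa^{-1}I+C_{\tau q})^{-1}\hv$, and this integrand is at least $\kappa$. Hence $\int\tau\,dq\le\kappa^{-1}L^{0.01}\log(\lambda/\kappa)$ throughout, and the process stops.
\end{proof}

The \emph{bank of the class} is $\nu_q=N\tau q$, placed on the proxies $\hw$. Its total weight is at most $L^{0.031}$. At a point $x$, define the \emph{slab} and the set of \emph{uncovered} vectors by
\[\cA_x=\{w:|\ip{u(x)}{\hw}|\le N/2\},\qquad\cR_x=\{v\in\cA_x:\lev_{\nu_q|_{\cA_x}}(v)>3\kappa\}.\]

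\begin{lemma}[Stuck vectors are uncovered]\label{lem:cover}
Let $\Phi$ be given by \eqref{eq:phi}, let $x$ be stuck for $\hv$, and let $U\subseteq[n]$.
\begin{itemize}
\item[(a)] If $\nabla^2\Psi\preceq\kappa I+\lambda P_U$ within distance $4$ of $z(x)$, then $|\hv_U|^2>2\kappa/\lambda$.
\item[(b)] Suppose that $v$ belongs to a class whose bank $\nu_q$ is part of $\nu$, and that $\nabla^2\Psi\preceq Q+\lambda P_U$ within distance $4$ of $z(x)$. If $|\hv_U|^2$ and $\int|\hw_U|^2d\nu_q$ are at most $\kappa/\lambda$, then $v\in\cR_x\cap\cR_{x+\hv}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $s=\Phi(x+2\hv)+\Phi(x-2\hv)-2\Phi(x)$. Convexity gives $s\ge\ip{u(x+\hv)-u(x)}{\hv}>1/400=25\kappa$.

(a) Using the coefficients $a_x$ at both points $x\pm2\hv$ gives $s\le4(\kappa+\lambda|\hv_U|^2)$.

(b) Suppose $v\notin\cR_{x'}$ for some $x'\in\{x,x+\hv\}$. Since $|\ip{u(x')}{\hv}|\le3\lambda$, we have $v\in\cA_{x'}$. So $\lev_\xi(v)\le3\kappa$ for $\xi=\nu_q|_{\cA_{x'}}$. Set
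\[\theta=(Q^{-1}+C_\xi)^{-1}\hv,\qquad r=Q^{-1}\theta,\qquad\delta(w)=\ip\theta\hw\,\ind[w\in\cA_{x'}].\]
Then
\[\hv=r+\int\delta(w)\hw\,d\nu_q,\qquad r^\top Qr+\int\delta^2d\nu_q=\lev_\xi(v)\le3\kappa.\]
It follows that $|r|<2$ and $|\delta(w)|\le|Qr|\le2\lambda$. By Cauchy--Schwarz, $|r_U|\le(1+\sqrt{3\kappa})\sqrt{\kappa/\lambda}$, so $\lambda|r_U|^2\le2\kappa$.

On $\cA_{x'}$ we have $|a_x|\le N/2+\lambda$. So the coefficients $a_x\pm2\delta$, changed only on $\nu_q$, are feasible in \eqref{eq:phi}. Using them at $x\pm2\hv$ evaluates $\Psi$ at $z(x)\pm2r$ and gives
\[s\le4\Big(r^\top Qr+\lambda|r_U|^2+\int\delta^2d\nu_q\Big)\le20\kappa.\]
This is a contradiction.
\end{proof}

\subsection{Exchanges between Input Vectors}

Fix a class. Let $X_v$ be the set of $x$ with $|\ip{u(x)}{\hv}|\le2\lambda$ and $v\in\cR_x\cap\cR_{x+\hv}$ if $\tau(v)<\tau^*$, and let $X_v=\emptyset$ otherwise. The next lemma is where one vector pays for another.

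\begin{lemma}[Exchange]\label{lem:exchange}
$\displaystyle\int\Big(\int_{X_v}|D_v|\,d\mu\Big)dq(v)\le L^{-0.005}\int G\,dq+L\int\err\,dq$.
\end{lemma}

The proof uses the following claim, which says that uncovered vectors are rare and have many helpers. Put $h(v,w)=3\lambda\min\{\tau(v),\tau(w)\}$.

\begin{claim}\label{clm:help}
For all $x$ and $w$ we have $\int_{\cR_x}h(v,w)\,dq(v)\le L^{-0.009}$. Moreover, if $v\in\cR_x$ and $\tau(v)<\tau^*$, then $\int_{w\notin\cA_x}h(v,w)\,dq(w)\ge1$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Take $x\in X_v$ and $w\notin\cA_x$. Suppose first that $\ip{u(x)}\hw<-N/2$. The identity $D_v(x)+D_w(x+v)=D_w(x)+D_v(x+w)$ gives
\begin{align}
|D_v(x)|\le{}&|D_v(x+\hw)|+|D_w(x)|+|D_w(x+\hv)|\label{eq:square}\\
&+|D_v(x+w)-D_v(x+\hw)|+|D_w(x+v)-D_w(x+\hv)|.\notag
\end{align}
By \eqref{eq:shift}, both $\mu(x+\hw)$ and $\mu(x+\hv+\hw)$ are at least $e^{N/4}\mu(x)$, and $\mu(x+\hv)\ge e^{-3\lambda}\mu(x)$. If instead $\ip{u(x)}\hw>N/2$, the same statements hold with $-w$ in place of $w$.

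Multiply \eqref{eq:square} by $h(v,w)\mu(x)$ and integrate over $w\notin\cA_x$, $x\in X_v$ and $v$. By Claim~\ref{clm:help}, the left side is at least the quantity to be bounded. The kernel $h$ is symmetric, and $\int h(v,w)\,dq(w)\le L^{0.012}$. The terms on the right are bounded as follows.
\begin{itemize}
\item In the first term, substitute $x'=x+\hw$. It contributes at most $2L^{0.012}e^{-N/4}\int\cE\,dq$.
\item In the second term, $\mu(x)=\min\{\mu(x),\mu(x+\hw)\}$. For fixed $x$ and $w$, only $v\in\cR_x$ occur. By the claim, it contributes at most $L^{-0.009}\int(\cE(w)+\cE(-w))\,dq(w)$.
\item In the third term, substitute $x'=x+\hv$. Then $\mu(x)\le e^{3\lambda}\min\{\mu(x'),\mu(x'+\hw)\}$, and only $v\in\cR_{x'}$ occur. It contributes at most $e^{3\lambda}$ times the previous bound.
\item By Lemma~\ref{lem:crude}(b), the $\mu$-integral of the last two terms is at most $\err(v,w-\hw)+\err(w,v-\hv)=\err(v)+\err(w)$. They contribute at most $4L^{0.012}\int\err\,dq$.
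\end{itemize}
Finally, $\cE(\pm w)\le G(w)+\err(w)$ by Lemma~\ref{lem:line}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:help}]
Let $\xi=\nu_q|_{\cA_x}$ and $Y=(Q^{-1}+C_\xi)^{-1}-(\kappa^{-1}I+C_\xi)^{-1}$. The matrix $Y$ is positive semidefinite, has rank at most $L^{0.01}$, and satisfies $C_\xi^{1/2}YC_\xi^{1/2}\preceq I$. So
\[\int\hv^\top Y\hv\,d\xi=\mathrm{Tr}(C_\xi Y)\le L^{0.01}.\]
Each $v\in\cR_x$ has $\hv^\top Y\hv>2\kappa$. Hence $\int_{\cR_x}\tau\,dq\le L^{0.01}/(2\kappa N)$, which gives the first part.

If the second part fails, then $\xi_v$ has mass less than $1/(3\lambda)$ outside $\cA_x$. On $\cA_x$ we have $\xi_v\le\xi$. Thus $C_{\xi_v}\preceq C_\xi+\frac13Q^{-1}$, and $\lev_\xi(v)\le\frac43\lev_{\xi_v}(v)<3\kappa$. This contradicts $v\in\cR_x$.
\end{proof}

\section{The Banaszczyk Setting}

\begin{proof}[Proof of Theorem~\ref{thm:ban}]
Round each arrival to a finite $(1/T)$-net of the unit ball. Since $\|\cdot\|_K\le2|\cdot|$, this changes the discrepancy by at most $2$. So we may assume that $p$ has finite support.

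Let $P$ project onto the span of a $\lambda^{-1/2}$-net of $K^\circ$ of size $e^{O(\lambda)}\le L^{0.01}$. Use the single class with $q=p$, $\hv=v$, projection $P$ and $\tau^*=\infty$. In \eqref{eq:phi}, take $\Psi(z)=\frac12z^\top Qz$ and $\nu=\nu_q$. We check the conditions of Lemma~\ref{lem:criterion} for $\bar\mu=\mu\propto e^{-\Phi}$.

For (ii), Lemma~\ref{lem:cover}(b) with $U=\emptyset$ shows that every stuck point lies in $X_v$. Also $\err(v)=L^{-3}G(v)+\negl$. Lemmas~\ref{lem:line} and~\ref{lem:exchange} bound the drift by $(-\frac12+o(1))\E G(v)+\negl\le\negl$.

For (i), keeping the coefficients fixed gives $\Phi(x+y)\le\Phi(x)+\ip{u(x)}y+\frac12y^\top Qy$. As in \eqref{eq:subg}, the vector $Y=Q^{-1/2}u=Q^{1/2}z$ then satisfies $\E e^{\ip Yy}\le e^{|y|^2/2}$. We have $\|z\|_K=\sup_{y\in\mathcal T}\ip Yy$ for $\mathcal T=Q^{-1/2}K^\circ$. This set has Gaussian width $O(1)$. Its radius is $O(\lambda^{-1/2})$, because for $y\in K^\circ$,
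\[y^\top Q^{-1}y=|Py|^2/\lambda+|y-Py|^2/\kappa\le4/\lambda+1/(\kappa\lambda).\]
By Talagrand's comparison, $\|z\|_K=O(1+s/\sqrt\lambda)$ with probability at least $1-2e^{-s^2}$. Also $|x-z(x)|\le NL^{0.031}\le M$. Integrating the tail over $s\ge3\sqrt L$ gives (i) with $B=O(M)$.
\end{proof}

\section{The Koml\'os Setting}

We may assume that $p$ has finite support and that $n\le T^8$. To see this, round each entry toward zero to a multiple of $1/T$, which costs at most $1$ in discrepancy. Each vector now has at most $T^2$ nonzero entries. Ignore the coordinates that are nonzero with probability at most $T^{-6}$; at most $T^8$ coordinates remain. The probability that some ignored coordinate is nonzero twice is at most $T^2\cdot T^{-6}\cdot T^2=T^{-2}$.

\subsection{The Measure}

\paragraph{Scales.}
Let $\Sigma=\E vv^\top\preceq I$, and set
\[\Delta=e^{L/\lambda^2},\qquad r_k=\Delta^{-k},\qquad J=\lceil20\lambda^2\rceil.\]
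For $-1\le k\le J$, let $v^k$ be the projection of $v$ onto the eigenspaces of $\Sigma$ with eigenvalue at most $r_k$. In particular $v^{-1}=v^0=v$. For $i\in[n]$ and $0\le k<J$, define the measure $dq_{ik}=(v_i^k)^2\,dp$. Its mass is at most $r_k$, and $\sum_iq_{ik}\le p$. Sums over $k$ run over $0\le k<J$ unless stated otherwise.

\paragraph{Neighborhoods.}
Put
\[\omega_{ij}=\sum_kr_k^{-1}\int(v_j^{k-1})^2\,dq_{ik},\qquad\Gamma(i)=\{i\}\cup\{j:\omega_{ij}+\omega_{ji}\ge\Delta^{-21}\}.\]
We have $\sum_j\omega_{ij}\le J$ and $\sum_i\omega_{ij}\le J\Delta$. So $|\Gamma(i)|\le\Delta^{23}$. Note that $j\in\Gamma(i)$ if and only if $i\in\Gamma(j)$.

\paragraph{Active sets and their banks.}
Set
\[\rho=\kappa M^2/8,\qquad\eta=e^{-\rho/2},\qquad m=\lceil120L/\rho\rceil=O(\lambda).\]
Since $\eta=\Delta^{-\kappa\lambda/16}$, we have $\eta\le\Delta^{-50}$. Call $S\subseteq[n]$ \emph{admissible} if $|S\cap\Gamma(i)|\le m$ for all $i$.

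For $\mathcal I\subseteq\Gamma(i)$ with $|\mathcal I|\le m$, the class $(i,k,\mathcal I)$ has measure $q_{ik}$, proxies $v^{k-1}$, projection $P_{\mathcal I}$ and cap $\Delta^2/r_k$. For admissible $S$ and $i\in S$, let $\nu_{S,i}$ be the sum of the banks of the classes $(i,k,\mathcal I)$, over all $k$ and all $\mathcal I\subseteq S\cap\Gamma(i)$. Let $\nu_S=\sum_{i\in S}\nu_{S,i}$. Enlarging $S$ only adds banks.

We have $2^m\le L^{0.001}$. So for fixed $i$ and $k$ the banks sum to at most $2^mN\Delta^2r_k^{-1}q_{ik}\le\Delta^3r_k^{-1}q_{ik}$. Therefore
\begin{equation}\label{eq:load}
\nu_{S,i}\text{ has weight at most }L^{0.04},\qquad\int w_j^2\,d\nu_{S,i}\le\Delta^3\omega_{ij},\qquad\int ww^\top d\nu_S\preceq J\Delta^4I\preceq\Delta^5I.
\end{equation}

\paragraph{The mixture.}
Define
\[\Psi_S(z)=\sum_{j=1}^n\Big(\frac\kappa2z_j^2+\frac{\lambda-\kappa}2(|z_j|-M)_+^2\Big)+\sum_{j\in S}\Big(\rho-\frac\kappa4z_j^2\Big).\]
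Let $\Phi_S$ be given by \eqref{eq:phi} with $\Psi_S$ and $\nu_S$. By \eqref{eq:load}, it is $\Delta^{-6}$-strongly convex. Put $Z_S=\int e^{-\Phi_S}$ and $\mu_S=e^{-\Phi_S}/Z_S$. Let $\pi$ be the distribution on admissible sets with $\pi(S)\propto Z_S$. Our measure is
\[\bar\mu=\sum_S\pi(S)\mu_S\ \propto\ \sum_Se^{-\Phi_S}.\]

\begin{lemma}[Light tails]\label{lem:tail}
$\int(\|x\|_\infty-10M)_+\,d\bar\mu\le\negl$.
\end{lemma}

\begin{lemma}[Bounded drift]\label{lem:drift}
The measure $\bar\mu$ satisfies condition (ii) of Lemma~\ref{lem:criterion}.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:komlos}]
Apply Lemma~\ref{lem:criterion} with $B=10M$. Together with the reduction above, this gives $\max_t\|d_t\|_\infty\le30M+4$ with probability at least $1-2T^{-2}$.
\end{proof}

It remains to prove the two lemmas.

\subsection{The Active Set Is Sparse}

Activating a coordinate is unlikely, but it becomes favorable before the coordinate reaches the sharply curved region.

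\begin{lemma}\label{lem:flip}
Let $j\notin S$, and suppose that $S'=S\cup\{j\}$ is admissible.
\begin{itemize}
\item[(a)] If the point $z(x)$ for $\Phi_S$ has $|z_j(x)|\ge M-4$, then $e^{-\Phi_S(x)}\le\eta\,e^{-\Phi_{S'}(x)}$.
\item[(b)] $Z_{S'}\le\eta Z_S$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Keep the old coefficients and set those of the new banks to zero. This gives $\Phi_{S'}(x)\le\Phi_S(x)+\rho-\frac\kappa4(M-4)^2\le\Phi_S(x)-\rho/2$.

(b) The new banks belong to coordinates in $S'\cap\Gamma(j)$, so their weight is at most $mL^{0.04}\le L^{0.05}$. Let $a_x,z,u$ refer to $\Phi_{S'}$, and let $b=\int_{\rm new}a_x(w)w\,d\nu_{S'}$. Then $|b|\le L^{0.07}$. Dropping the new banks gives
\[\Phi_S(x)\le\Phi_{S'}(x)+\ip ub+\tfrac\lambda2|b|^2+\tfrac\kappa4(z_j+b_j)^2-\rho.\]
We have $|\ip ub|\le N\int_{\rm new}|\ip uw|\,d\nu_{S'}$ and $|z_j|\le2|u_j|/\kappa$. By \eqref{eq:subg} and Markov's inequality, both are at most $L^{0.1}$ on a set of $\mu_{S'}$-measure at least $1/2$. On this set $\Phi_S\le\Phi_{S'}+L^{0.3}-\rho$. Hence $Z_S\ge\frac12e^{\rho-L^{0.3}}Z_{S'}\ge Z_{S'}/\eta$.
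\end{proof}

Call $S$ \emph{good} if it has the following three properties.
\begin{itemize}
\item[(G1)] $|S\cap\Gamma(i)|<m$ for all $i$.
\item[(G2)] $\sum_{j\in S\setminus\Gamma(i)}(\omega_{ij}+\omega_{ji})\le\Delta^{-20}$ for all $i$.
\item[(G3)] For all $0\le k<J$, all $k'\in\{k-1,k+1\}$, and all sets $\cB_i$ with $q_{ik}(\cB_i)\le\Delta^{-1/2}r_{k'}$,
\[\sum_{i\in S}\int_{\cB_i}(v-v^{k'})(v-v^{k'})^\top dq_{ik}\preceq\Delta^{-1/3}\Sigma.\]
\end{itemize}

\begin{lemma}\label{lem:good}
Under $\pi$, the set $S$ is good with probability at least $1-T^{-21}$.
\end{lemma}
\begin{proof}
Subsets of admissible sets are admissible. By Lemma~\ref{lem:flip}(b), each $j$ lies in $S$ with probability at most $\eta$, given the rest of $S$. So $S$ is stochastically dominated by a set that contains each coordinate independently with probability $\eta$. Goodness also passes to subsets, so it suffices to treat this independent model.

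For fixed $i$, (G1) fails with probability at most $(\Delta^{23}\eta)^m\le\eta^{m/2}\le T^{-30}$. The terms in (G2) are at most $\Delta^{-21}$, and their expected sum is at most $2J\Delta\eta\le\Delta^{-21}$. By the Chernoff bound, (G2) fails for $i$ with probability at most $6e^{-\Delta}$.

For (G3), fix $k$ and $k'$ and work on the range of $\Sigma$. Let $y=\Sigma^{-1/2}(v-v^{k'})$, so that $|y|^2\le1/r_{k'}$. Put $A_i=\int yy^\top dq_{ik}$ and $\beta=\Delta^{-1/2}$. Then $\sum_iA_i\preceq I$. For any allowed $\cB_i$, the matrix $B_i=\int_{\cB_i}yy^\top dq_{ik}$ satisfies $B_i\preceq A_i$ and $B_i\preceq\beta I$. So whenever $\theta=\theta_1+\theta_2$,
\[\theta^\top B_i\theta\le2\theta_1^\top A_i\theta_1+2\beta|\theta_2|^2.\]
Minimizing over such decompositions gives $B_i\preceq A_i':=2\beta A_i(A_i+\beta I)^{-1}$. The matrix $A_i'$ does not depend on $\cB_i$, and it satisfies $A_i'\preceq2\beta I$ and $A_i'\preceq2A_i$. By the matrix Chernoff bound, $\sum_{i\in S}A_i'\preceq\Delta^{-1/3}I$ except with probability $6n\exp(-\Delta^{1/6}/2)$. A union bound finishes the proof.
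\end{proof}

\subsection{Tail Bound: Proof of Lemma~\ref{lem:tail}}

Fix a good $S$ and a coordinate $j$, and let $x\sim\mu_S$. We bound the three terms in
\[x_j=z_j(x)+\sum_{i\in S\cap\Gamma(j)}\int a_x(w)w_j\,d\nu_{S,i}+f(x),\qquad f(x)=\sum_{i\in S\setminus\Gamma(j)}\int a_x(w)w_j\,d\nu_{S,i}.\]

First, $|u_j|\ge(\lambda-\kappa)(|z_j|-M)_+$. By \eqref{eq:subg}, $|u_j|\le\sqrt{60\lambda L}$ except with probability $2T^{-30}$, and then $|z_j|\le9M$.

Second, the middle term is at most $mNL^{0.04}\le L^{0.07}$ in absolute value.

Third, $f$ is odd, so it has mean zero. Recall that $a_x(w)$ is a clipped copy of $\ip{u(x)}w$. By Cauchy--Schwarz, \eqref{eq:load} and (G2), the Lipschitz constant of $f$ is at most $\lambda(\Delta^5)^{1/2}(\Delta^{3-20})^{1/2}=\lambda\Delta^{-6}$. Concentration gives $|f|\le1$ except with probability $2\exp(-\Delta^6/2\lambda^2)$.

Together with Lemma~\ref{lem:good}, this shows that $\bar\mu(\|x\|_\infty>10M)\le T^{-20}$. For every admissible $S$, strong convexity gives $\Delta^{-6}\int|x|^2d\mu_S\le\int\ip x{u}\,d\mu_S=n$. By Cauchy--Schwarz, the integral in the lemma is at most $T^{-10}\sqrt n\,\Delta^3$, which is negligible.\qed

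\subsection{Drift Bound: Proof of Lemma~\ref{lem:drift}}

Fix $V$ and a good set $S$. The quantities $G,H,\err,u,z$ now refer to $\mu_S$, and $\bar G_S=\E_{v\sim p}G(v)$. Put $\varepsilon=\kappa/(2\lambda)$. For $i\in S$, let $\tau_{ik}$ and $X_v^{ik}$ be the function $\tau$ and the set $X_v$ of the class $(i,k,S\cap\Gamma(i))$. Outside the support of $q_{ik}$, set $\tau_{ik}=0$ and $X_v^{ik}=\emptyset$. The vectors that this class does not handle form the set
\[\cB_{ik}=\{v:\tau_{ik}(v)=\Delta^2/r_k\}\ \cup\ \{v:|v^{k-1}_{S\setminus\Gamma(i)}|^2>\varepsilon\}.\]
By Lemma~\ref{lem:fill}, (G2) and Markov's inequality,
\begin{equation}\label{eq:B}
q_{ik}(\cB_{ik})\le L^{0.011}\Delta^{-2}r_k+\varepsilon^{-1}\Delta^{-20}r_k\le\Delta^{-1/2}r_{k+1}.
\end{equation}

\paragraph{Choosing proxies.}
The \emph{level} of $v$ is the largest $k\in\{0,\dots,J\}$ with $|v^k_S|^2>2\varepsilon$, if there is one. Since $\E|v^J|^2\le nr_J\le T^{-12}$, level $J$ has negligible probability. We discard it, using $\ell_v,g_v\le1$. Every other $v$ falls into one of three cases.
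\begin{enumerate}
\item If $v$ has no level, take $\hv=v$.
\item If $v$ has level $k<J$ and $\sum_{i\in S}(v_i^k)^2\,\ind[v\in\cB_{ik}]\ge\varepsilon$, take $\hv=v^{k+1}$.
\item Otherwise $v$ has level $k<J$ and $\sum_{i\in S}(v_i^k)^2\,\ind[v\notin\cB_{ik}]>\varepsilon$. Take $\hv=v^{k-1}$.
\end{enumerate}
In the first two cases $|\hv_S|^2\le2\varepsilon$.

Let $U_S(x)=\{j\notin S:|z_j(x)|\ge M-4\}$, and define
\[W_j(v)=\sum_{k=0}^J(v_j^k)^2+\Delta^3\sum_k\sum_{i=1}^n(v_i^k)^2\omega_{ij}.\]
These weights do not depend on $S$, and $\sum_jW_j(v)\le\Delta^4$.

\begin{claim}\label{clm:stuck}
In all three cases,
\[\ind[x\text{ is stuck for }\hv]\le\varepsilon^{-1}\sum_k\sum_{i\in S}(v_i^k)^2\,\ind[x\in X_v^{ik}]+\varepsilon^{-2}\sum_{j\in U_S(x)}W_j(v).\]
\end{claim}

\begin{claim}\label{clm:proxy}
Both $\E H(v-\hv)$ and $\sum_k\sum_{i\in S}\int H(v-v^{k-1})\,dq_{ik}$ are at most $\Delta^{-1/4}\bar G_S+\negl$.
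\end{claim}

We first finish the proof from these claims. Take the expectation of Lemma~\ref{lem:line} over $v$, and bound the stuck term by Claim~\ref{clm:stuck}. The first sum in that claim produces the integrals $\int\int_{X_v^{ik}}|D_v|\,d\mu_S\,dq_{ik}$. We apply Lemma~\ref{lem:exchange} to each of them, with the proxies $v^{k-1}$ of its class. Since $\sum_iq_{ik}\le p$, the main terms total at most
\[2e^{2\lambda}\varepsilon^{-1}JL^{-0.005}\bar G_S=o(1)\,\bar G_S.\]
The parts $L^{-3}G$ of the error terms also total $o(1)\bar G_S$. By Claim~\ref{clm:proxy}, the parts involving $H$ total at most $L^2e^{L^{0.8}}\Delta^{-1/4}\bar G_S+\negl=o(1)\bar G_S+\negl$. Hence
\begin{equation}\label{eq:final}
\E_v\int(2\ell_v-g_v)\,d\mu_S\le-\tfrac14\bar G_S+L\,\E_v\sum_jW_j(v)\int\ind[j\in U_S(x)]\,|D_v(x)|\,d\mu_S(x)+\negl.
\end{equation}

Now average over good $S$ with weights $\pi(S)$. By (G1), the set $S\cup\{j\}$ is admissible. So Lemma~\ref{lem:flip}(a) gives, for all $j$ and $x$,
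\[\sum_{S\text{ good}}\pi(S)\mu_S(x)\,\ind[j\in U_S(x)]\le\eta\,\bar\mu(x).\]
By Lemma~\ref{lem:crude}(a), the middle terms of \eqref{eq:final} therefore total at most
\[L\Delta^4\eta\ \E_v\int|D_v|\,d\bar\mu\le L\Delta^4\eta\,e^{L^{0.6}}\sum_S\pi(S)\bar G_S+\negl=o(1)\sum_S\pi(S)\bar G_S+\negl.\]
This is absorbed by the terms $-\frac14\bar G_S$. Sets that are not good contribute negligibly to all these sums, by Lemma~\ref{lem:good} and $\ell_v,g_v\le1$. This proves Lemma~\ref{lem:drift}, given the two claims.

\begin{proof}[Proof of Claim~\ref{clm:stuck}]
Let $x$ be stuck. The Hessian of $\Psi_S$ is diagonal with entries at most $\lambda$. Within distance $4$ of $z(x)$, its entries outside $S\cup U_S(x)$ equal $\kappa$.

In the first two cases, Lemma~\ref{lem:cover}(a) with $U=S\cup U_S(x)$ gives $|\hv_{U_S(x)}|^2>2\varepsilon$. So the last term of the claim is at least $1$.

In the third case, let $k$ be the level of $v$, and take $i\in S$ with $v_i^k\ne0$ and $v\notin\cB_{ik}$. Consider Lemma~\ref{lem:cover}(b) for the class $(i,k,S\cap\Gamma(i))$ and $U=(S\setminus\Gamma(i))\cup U_S(x)$. The coordinates in $S\setminus\Gamma(i)$ contribute at most $\varepsilon$ to $|\hv_U|^2$, since $v\notin\cB_{ik}$. They contribute at most $\Delta^{-17}\le\varepsilon$ to $\int|\hw_U|^2d\nu_q$, by \eqref{eq:load} and (G2). So either $x\in X_v^{ik}$, or the coordinates in $U_S(x)$ contribute more than $\varepsilon$ to one of these two quantities. By \eqref{eq:load} again,
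\[1\le\ind[x\in X_v^{ik}]+\varepsilon^{-1}\sum_{j\in U_S(x)}\big(\hv_j^2+\Delta^3\omega_{ij}\big).\]
Multiply by $(v_i^k)^2/\varepsilon$ and sum over all such $i$. The left side becomes at least $1$, and the claim follows because $\sum_i(v_i^k)^2\le1$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:proxy}]
By the choice of proxies,
\[\E H(v-\hv)\le\varepsilon^{-1}\sum_k\sum_{i\in S}\Big(\int H(v-v^{k-1})\,dq_{ik}+\int_{\cB_{ik}}H(v-v^{k+1})\,dq_{ik}\Big).\]
So it suffices to bound the right side. Property (G3) applies to the first integrals because $q_{ik}$ has mass at most $r_k=r_{k-1}/\Delta$. It applies to the second integrals by \eqref{eq:B}. Since $H$ is a positive semidefinite quadratic form, the right side is at most $2J\varepsilon^{-1}\Delta^{-1/3}\,\E H(v)$. Finally, $\E H(v)\le e^{L^{0.6}}\bar G_S+\negl$ by Lemma~\ref{lem:crude}(a).
\end{proof}

\end{document}
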